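# A short proof of the Fuselier–Wright error estimates for restricted kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuselier and Wright proved Sobolev error estimates for interpolation on a compact submanifold of $\mathbb R^d$ by a restricted positive definite kernel, for targets inside and outside the native space. Their proof rests on two theorems of Narcowich, Ward and Wendland: a sampling inequality and the existence of stable band-limited interpolants. We give a proof that cites neither. Each is replaced by a few lines, in which a function is split into low and high frequencies and one elementary inequality is applied.

## 1. Introduction

### 1.1 The theorem

Let $M\subset\mathbb R^d$ be a smooth, compact, connected, embedded submanifold without boundary, of dimension $k\ge1$, with geodesic distance $d_M$. Let $\Phi:\mathbb R^d\to\mathbb R$ be continuous, with
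$$
c_1(1+|\xi|^2)^{-\tau}\le\widehat\Phi(\xi)\le c_2(1+|\xi|^2)^{-\tau},\qquad \tau>d/2,\quad c_1>0 .
$$
Put $\psi(x,y)=\Phi(x-y)$ for $x,y\in M$, and $s=\tau-(d-k)/2$. For a finite set $X\subset M$ with at least two points, let
$$
h=\max_{y\in M}\min_{x\in X}d_M(y,x),\qquad q=\tfrac12\min_{x\ne x'\in X}d_M(x,x'),\qquad \rho=h/q .
$$
Let $I_Xf$ be the element of $\operatorname{span}\{\psi(\cdot,x):x\in X\}$ that agrees with $f$ on $X$.

Errors are measured in $W_p^\mu(M)$, where $1\le p\le\infty$ and $\mu\ge0$ is an integer. When $p=2$ we allow any real $\mu\ge0$, with $W_2^\mu=H^\mu$. Set
$$
\sigma=\mu+k\left(\tfrac12-\tfrac1p\right)_+ .
$$
Call $(\mu,p)$ *admissible for $t$* if $\sigma\le t$, with strict inequality when $p=\infty$.

**Theorem.** *Let $k/2<\beta\le s$, and let $(\mu,p)$ be admissible for $\beta$. There is a constant $C$, independent of $X$ and $f$, such that*
$$
\|f-I_Xf\|_{W_p^\mu(M)}\le C\,h^{\beta-\sigma}\rho^{\,s-\beta}\,\|f\|_{H^\beta(M)}\qquad\text{for all } f\in H^\beta(M).
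$$

This contains both main results of Fuselier and Wright [FW]. In the numbering of the arXiv version, the case $\beta=s$ is their Theorem 10 and the case $\beta<s$ is their Theorem 14. They are stated there for small $h$ and $\mu+k/2<\lfloor\beta\rfloor$, a condition that implies admissibility.

### 1.2 Previous proofs

The simplest previous proof of the full theorem that I know is the one in [FW], which follows the Euclidean argument of [NWW2]. Besides the trace theorem, it has two substantial inputs.

1. **A sampling inequality, or zeros lemma** [NWW1], later extended in [ALT]. Its proof uses local polynomial reproduction, polynomial approximation in fractional Sobolev spaces on star-shaped domains, and a covering argument going back to Duchon. Versions on manifolds appear in [FW, HNW].
2. **Band-limited interpolation** [NW, NWW2]. A function in $H^\nu(\mathbb R^d)$, $\nu>d/2$, has a stable interpolant on $X$ of bandwidth $C/q$. The proof uses a duality argument and eigenvalue bounds for kernel matrices.

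Band-limited interpolation remains the tool used in recent related work [SL, SDL]. The paper [HRW] treats a complementary question, errors in norms stronger than the native norm.

For integer orders, Brownlee and Light [BL] found a substitute for the second input. They use local extension operators to make the target a polynomial near each node, and then convolve with a mollifier having vanishing moments.

### 1.3 What is new

The contribution is the proof. The rates are those of [FW].

| Step | In [FW] and its sources | Here |
|---|---|---|
| Functions with many zeros | Polynomial reproduction, polynomial approximation, covering | Mean value theorem for the low frequencies (Lemma 2) |
| A smooth function with the same data | Band-limited interpolation | Low frequencies plus disjoint bumps (Lemma 3) |
| Passage to $M$ | Cone conditions, fill distances in charts, tubular neighborhood | A localized function has closely spaced zeros in all of $\mathbb R^k$ (Lemma 4) |
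| Native space of $\psi$ | Identified first | Not needed |

Lemma 3 is a real-order analogue of the Brownlee–Light result, and its construction needs no polynomials, extension operators or moment conditions.

The individual devices are classical. Lemma 1 is the known embedding of $H^t$ in a Wiener amalgam space; see [F] for these spaces. The absorption step in Lemma 2 is familiar from sampling theory; compare Pesenson's inequalities on manifolds [P] and the inequalities in [JM]. Comparing $f$ with a smoother function having the same data is the strategy of [BL, NW, NWW2].

### 1.4 Conventions

We write $A\lesssim B$ for $A\le CB$, with $C$ depending only on $M$, $\Phi$, the dimensions and the exponents. With the unitary Fourier transform on $\mathbb R^n$, put
$$
\|u\|_t^2=\int(1+|\xi|^2)^t|\hat u|^2\,d\xi,\qquad |u|_t^2=\int|\xi|^{2t}|\hat u|^2\,d\xi .
$$
Thus $\|u\|_t\lesssim\|u\|_0+|u|_t$. If $u\in H^t$ with $t>n/2$, then $\hat u\in L_1$, and we take $u$ continuous. For $0<a\le1$, a change of variables gives
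$$
|u(a\,\cdot)|_t=a^{t-n/2}|u|_t,\qquad \|u\|_{W_p^\mu}\le a^{n/p-\mu}\|u(a\,\cdot)\|_{W_p^\mu}. \tag{1}
$$

We quote two textbook facts about Sobolev spaces; see [BCD, Ch. 1] and [T, Ch. 4].

* **Embedding.** If $(\mu,p)$ is admissible for $t$ and $p\ge2$, then $H^t(\mathbb R^k)\subset W_p^\mu(\mathbb R^k)$ continuously.
* **Invariance.** Multiplication by a $C_c^\infty$ function is bounded on $H^t(\mathbb R^n)$. So is composition with a smooth diffeomorphism, provided that it and its inverse have bounded derivatives of every positive order. Sobolev norms on $M$ defined by different finite atlases are equivalent.

Everything else is proved below, including the trace theorem.

## 2. Three Euclidean lemmas

Let $Q$ range over the cubes $m+[0,1]^n$, $m\in\mathbb Z^n$, and define the norm
$$
[u]=\Big(\sum_Q\sup_Q|u|^2\Big)^{1/2}.
$$
Clearly $\|u\|_0\le[u]$.

**Lemma 1.** *If $t>n/2$, then $[u]\lesssim\|u\|_t$.*

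*Proof.* Write $u=\sum_m u_m$, where $\hat u_m$ is $\hat u$ times the indicator of $m+[0,1)^n$. The sum converges uniformly because $\hat u\in L_1$. Fix a Schwartz function $\kappa$ with $\hat\kappa=(2\pi)^{-n/2}$ on $[0,1]^n$. Then $u_m$ equals its convolution with $e^{im\cdot x}\kappa(x)$, so by Cauchy–Schwarz
$$
|u_m(x)|^2\le\|\kappa\|_{L_1}\int|\kappa(x-y)|\,|u_m(y)|^2\,dy .
$$
Since $\sum_Q\sup_{x\in Q}|\kappa(x-y)|$ is bounded in $y$, we get $[u_m]\lesssim\|u_m\|_0$. By Cauchy–Schwarz again,
$$
[u]\lesssim\sum_m\|u_m\|_0\lesssim\Big(\sum_m(1+|m|^2)^{-t}\Big)^{1/2}\|u\|_t\lesssim\|u\|_t. \qquad\square
$$

To *split $u$ at frequency $\lambda>0$* is to write $u=L+R$, where $\hat L$ is $\hat u$ times the indicator of $\{|\xi|\le\lambda\}$. Then $L$ is smooth, and the definitions give
$$
\|\partial_iL\|_t\le\lambda\|u\|_t,\qquad \|R\|_t\le(1+\lambda^{-2})^{t/2}|u|_t. \tag{2}
$$

**Lemma 2.** *If $t>n/2$ and $u\in H^t(\mathbb R^n)$ has a zero in every cube $Q$, then $\|u\|_t\lesssim|u|_t$.*

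*Proof.* Split $u=L+R$ at frequency $\lambda$. If $x,z\in Q$ and $u(z)=0$, the mean value theorem gives
$$
|u(x)|=|u(x)-u(z)|\le\sum_{i=1}^n\sup_Q|\partial_iL|+2\sup_Q|R| .
$$
Hence $\|u\|_0\le[u]\le\sum_i[\partial_iL]+2[R]$. By Lemma 1 and (2),
$$
\|u\|_t\le C\lambda\|u\|_t+C(1+\lambda^{-2})^{t/2}|u|_t ,
$$
where $C$ depends only on $n$ and $t$. Take $\lambda=1/(2C)$ and move the first term to the left. $\square$

**Lemma 3.** *Let $n/2<\nu\le\tau$ and $0<\delta\le1$. Let $X\subset\mathbb R^n$ be a finite set whose points are at least $\delta$ apart. For each $F\in H^\nu(\mathbb R^n)$ there is $G\in H^\tau(\mathbb R^n)$ with $G=F$ on $X$ and*
$$
\|G\|_t\lesssim\delta^{\nu-t}\|F\|_\nu\qquad(\nu\le t\le\tau).
$$

*Proof.* Fix a smooth function $\eta$ supported in $\{|x|<1/2\}$ with $\eta(0)=1$. Split $F=L+R$ at frequency $1/\delta$, and set
$$
G=L+B,\qquad B=\sum_{x\in X}R(x)\,\eta\Big(\frac{\cdot-x}{\delta}\Big).
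$$
Then $G=F$ on $X$. Also $\|L\|_t\le(1+\delta^{-2})^{(t-\nu)/2}\|F\|_\nu\lesssim\delta^{\nu-t}\|F\|_\nu$.

Fix an integer $N\ge\tau$. The bumps have disjoint supports, so they are orthogonal in $H^N$. Each cube $Q$ contains a bounded number of points of $X/\delta$. Therefore
$$
\|B(\delta\,\cdot)\|_N=\|\eta\|_N\Big(\sum_{x\in X}|R(x)|^2\Big)^{1/2}
\lesssim[R(\delta\,\cdot)]\lesssim\|R(\delta\,\cdot)\|_\nu\lesssim|F(\delta\,\cdot)|_\nu .
$$
The last two steps are Lemma 1 and (2), the latter applied to $F(\delta\,\cdot)$ split at frequency $1$. By (1),
$$
\|B\|_t\le\delta^{n/2-t}\|B(\delta\,\cdot)\|_N\lesssim\delta^{\nu-t}|F|_\nu. \qquad\square
$$

## 3. Passing to the manifold

Locally $M$ is a graph. So we can cover $M$ by finitely many open sets $V_j\subset\mathbb R^d$ of the following form. In orthonormal coordinates $(y,z)\in\mathbb R^k\times\mathbb R^{d-k}$ depending on $j$, the set $V_j$ is a product $D_j\times D_j'$ of open balls, and
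$$
M\cap V_j=\gamma_j(D_j),\qquad \gamma_j(y)=(y,g_j(y)),\qquad g_j\in C_c^\infty(\mathbb R^k;\mathbb R^{d-k}).
$$
Choose $\chi_j\in C_c^\infty(V_j)$ with $\sum_j\chi_j=1$ on $M$. For a function $u$ on $M$, let $\pi_ju=(\chi_ju)\circ\gamma_j$ on $D_j$, extended by zero to $\mathbb R^k$. As usual,
$$
\|u\|_{W_p^\mu(M)}=\sum_j\|\pi_ju\|_{W_p^\mu(\mathbb R^k)}.
$$
Fix $r\in(0,\frac12]$ smaller than each of the distances from $\operatorname{supp}\chi_j$ to $\mathbb R^d\setminus V_j$.

We have
$$
q\le h,\qquad d_M(x,x')\lesssim|x-x'|\quad(x,x'\in M). \tag{3}
$$
For the first inequality, the open geodesic balls of radius $q$ about the nodes are disjoint, so they cannot cover the connected set $M$. For the second, if $|x-x'|\le r$, then both points lie in one $\gamma_j(D_j)$, and we join them by the image of a segment in $D_j$. Otherwise $d_M(x,x')\le r^{-1}|x-x'|\max d_M$.

The classical trace theorem says that, for $t>k/2$,
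$$
F\mapsto F|_M\ \text{ is bounded from } H^{t+(d-k)/2}(\mathbb R^d)\text{ to }H^t(M)\text{ and has a bounded right inverse.} \tag{4}
$$
Its standard proof is in the appendix.

**Lemma 4.** *Let $t>k/2$, and let $(\mu,p)$ be admissible for $t$. If $u\in H^t(M)$ vanishes on $X$, then*
$$
\|u\|_{W_p^\mu(M)}\lesssim h^{t-\sigma}\|u\|_{H^t(M)}.
$$

*Proof.* The case $p<2$ follows from the case $p=2$ by Hölder's inequality, so let $p\ge2$. If $h>r$, the claim follows from the Sobolev embedding, since $t-\sigma\ge0$. So let $h\le r$.

Every $y\in\mathbb R^k$ is within distance $h$ of a zero of $\pi_ju$. Indeed, if $y$ is not itself a zero, then $\gamma_j(y)\in M\cap\operatorname{supp}\chi_j$. There is a node within distance $h$ of $\gamma_j(y)$, and it lies in $V_j$ by the choice of $r$. It therefore equals $\gamma_j(y')$, with $|y-y'|\le h$ and $\pi_ju(y')=0$.

Put $a=2h\le1$ and $v=(\pi_ju)(a\,\cdot)$. Then $v$ has a zero in every unit cube. By (1), the embedding and Lemma 2,
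$$
\|\pi_ju\|_{W_p^\mu}\le a^{k/p-\mu}\|v\|_{W_p^\mu}\lesssim a^{k/p-\mu}\|v\|_t\lesssim a^{k/p-\mu}|v|_t=a^{t-\sigma}|\pi_ju|_t .
$$
Sum over $j$. $\square$

## 4. Proof of the theorem

Give the real space $H^\tau(\mathbb R^d)$ the equivalent inner product
$$
\langle F,G\rangle_\Phi=(2\pi)^{-d/2}\int\hat F\,\overline{\hat G}\,\widehat\Phi^{-1}\,d\xi .
$$
Fourier inversion gives $\langle G,\Phi(\cdot-x)\rangle_\Phi=G(x)$. Point evaluations at distinct points are linearly independent, so the Gram matrix $(\Phi(x-x'))_{x,x'\in X}$ is invertible and $I_X$ is well defined. Let $P$ be the orthogonal projection onto $\operatorname{span}\{\Phi(\cdot-x):x\in X\}$. For every $G\in H^\tau$,
$$
PG=G\ \text{ on }X,\qquad \|G-PG\|_\tau\lesssim\|G\|_\tau .
$$

Let $f\in H^\beta(M)$ and $\nu=\beta+(d-k)/2$, so that $d/2<\nu\le\tau$. By (4), $f$ has an extension $F$ with $\|F\|_\nu\lesssim\|f\|_{H^\beta(M)}$. By (3), Lemma 3 applies with $\delta=cq$, where $c>0$ is a small constant depending only on $M$. It gives $G$ with $G=f$ on $X$ and
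$$
\|G\|_\nu\lesssim\|f\|_{H^\beta(M)},\qquad \|G\|_\tau\lesssim q^{\beta-s}\|f\|_{H^\beta(M)}.
$$
By uniqueness of the interpolant, $I_Xf=(PG)|_M$. Hence
$$
f-I_Xf=(F-G)|_M+(G-PG)|_M .
$$
Both terms vanish on $X$. Apply Lemma 4 and (4) to the first with $t=\beta$, and to the second with $t=s$:
$$
\begin{aligned}
\|f-I_Xf\|_{W_p^\mu(M)}&\lesssim h^{\beta-\sigma}\|F-G\|_\nu+h^{s-\sigma}\|G-PG\|_\tau\\
&\lesssim h^{\beta-\sigma}\big(1+\rho^{\,s-\beta}\big)\|f\|_{H^\beta(M)}.
\end{aligned}
$$
Since $\rho\ge1$ by (3), the theorem follows. $\blacksquare$

## 5. The native space and the doubled rate

The other two results on kernels in [FW], Theorem 5 and Corollary 12, were not used above. They follow by the standard arguments of Aronszajn [A] and Schaback [S].

**Corollary.** *The native space $\mathcal N_\psi$ equals $H^s(M)$, with equivalent norms. If $f=\int_M\psi(\cdot,y)\,\omega(y)\,dy$ with $\omega\in L_2(M)$, and $(\mu,p)$ is admissible for $s$, then*
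$$
\|f-I_Xf\|_{W_p^\mu(M)}\lesssim h^{2s-\sigma}\|\omega\|_{L_2(M)}.
$$

*Proof.* Let $S$ be the closed span of $\{\Phi(\cdot-x):x\in M\}$ in $(H^\tau,\langle\cdot,\cdot\rangle_\Phi)$. Then $S^\perp$ consists of the functions vanishing on $M$, and restriction maps $S$ isometrically onto $\mathcal N_\psi$. So $\mathcal N_\psi=H^\tau|_M$, with
$$
\|f\|_{\mathcal N_\psi}=\min\{\|F\|_\Phi:F|_M=f\}.
$$
Now (4) gives the first claim.

For the second, the integral defining $f$ converges in $\mathcal N_\psi$. The error $e=f-I_Xf$ vanishes on $X$, so it is orthogonal to $I_Xf$. By Lemma 4 in $L_2$,
$$
\|e\|_{\mathcal N_\psi}^2=\langle e,f\rangle_{\mathcal N_\psi}=\int_Me\,\omega\lesssim h^s\|e\|_{\mathcal N_\psi}\|\omega\|_{L_2(M)}.
$$
Thus $\|e\|_{H^s(M)}\lesssim h^s\|\omega\|_{L_2(M)}$. Apply Lemma 4 once more. $\square$

## Appendix: proof of the trace theorem (4)

Let $\ell=d-k$, and first consider the subspace $\mathbb R^k\times\{0\}$. Put
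$$
w(\xi,\zeta)=(1+|\xi|^2+|\zeta|^2)^{-t-\ell/2},\qquad W(\xi)=\int_{\mathbb R^\ell}w\,d\zeta=C_{t,\ell}\,(1+|\xi|^2)^{-t}.
$$
For $F\in H^{t+\ell/2}(\mathbb R^d)$, the function $f=F(\cdot,0)$ has Fourier transform $\hat f=(2\pi)^{-\ell/2}\int\hat F\,d\zeta$. Cauchy–Schwarz gives $|\hat f|^2/W\le\int|\hat F|^2w^{-1}\,d\zeta$, so $\|f\|_t\lesssim\|F\|_{t+\ell/2}$. Conversely, the formula $\widehat{Ef}=(2\pi)^{\ell/2}\hat f\,w/W$ defines an extension of $f$ with $\|Ef\|_{t+\ell/2}\lesssim\|f\|_t$.

For $M$, use the diffeomorphisms $\Gamma_j(y,z)=(y,z+g_j(y))$, to which the invariance property applies. Restriction is bounded because
$$
\pi_j(F|_M)=\big((\chi_jF)\circ\Gamma_j\big)(\cdot,0).
$$
Choose $\tilde\chi_j\in C_c^\infty(V_j)$ equal to $1$ on $\operatorname{supp}\chi_j$. The map
$$
f\mapsto\sum_j\tilde\chi_j\cdot\big((E\pi_jf)\circ\Gamma_j^{-1}\big)
$$
is bounded from $H^t(M)$ to $H^{t+\ell/2}(\mathbb R^d)$. Its $j$-th term restricts to $\chi_jf$ on $M$, so it is a right inverse. $\square$
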